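# Nearly optimal online ℓ_p subspace embeddings against adaptive adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the online coreset theorem of Woodruff and Yasuda. For every fixed $p\ne2$, we give an efficient online row sampler whose size is within one logarithmic factor of optimal, even when rows are chosen adaptively. On adaptive streams this saves a factor of about $d$. For $p>2$ it also reduces the condition-number dependence from $\log^{p/2+1}\kappa$ to essentially $\log\kappa$. For $p=1$, a deterministic algorithm attains the optimal size up to a constant. Our lower bound answers their question of whether $\Omega(d^{p/2}/\varepsilon^2)$ rows are necessary for $p>2$.

## 1. Introduction

The rows $a_1,\dots,a_n\in\mathbb R^d$ of a matrix $A$ arrive one at a time. Let $A_t$ consist of the first $t$ rows. On seeing $a_i$, an *online algorithm* irrevocably chooses a weight $s_i\ge0$. The goal is

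$$\Big|\sum_{i\le t}(s_i-1)|\langle a_i,x\rangle|^p\Big|\le\varepsilon\|A_tx\|_p^p\qquad\text{for all }t\le n,\ x\in\mathbb R^d. \tag{1}$$

The *size* is the number of nonzero weights. A stream is *oblivious* if it is fixed in advance, and *adaptive* if $a_i$ may depend on all earlier coin flips of the algorithm.

We assume that the online condition number $\|A\|\max_t\|A_t^+\|$ is at most $\kappa$. Put $p^*=\max(1,p/2)$, and

$$L=\log(2\kappa)\quad(p>2),\qquad L=\log(2n\kappa)\quad(p<2).$$

Throughout, $\varepsilon,\delta\in(0,1/2]$. The constants $c,C>0$ depend only on $p$ and may change from line to line.

### Previous results

**Oblivious streams.** Cohen, Musco and Pachocki [CMP] treated $p=2$. For even $p$, their algorithms can also be applied to tensor powers of the rows, as in [Sch]. For general $p$, the best bounds we know are those of Woodruff and Yasuda [WY], tabulated below. See also [CLS] for $p\in[1,2]$, and [WWXZ] for a recent use of these bounds.

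**Adaptive streams.** An earlier version of [WY] claimed an adversarially robust embedding, but the claim was withdrawn. The best online result we know for general $p$ is by Kenneth-Mordoch and Sapir [KS], improving [BHM+]. Its size is $d^{p^*+1}\varepsilon^{-2}$ times logarithmic factors. The case $p=2$ is handled in [GKG+]. Merge-and-reduce methods discard stored rows, so they are not online.

**Offline results.** Recent work removes the logarithmic factors in $d$ when the whole matrix is available [RR, DK2, SZ, PT]. Sharper bounds for independent sampling from a fixed space appear in [DK1, DKM]. Neither setting requires irrevocable decisions.

**Lower bounds.** For $p>2$, known bounds include $\Omega(d^{p/2})$ and, when $p$ is not even, $\widetilde\Omega(d/\varepsilon^2)$ [LWW, Li]. Whether row selection needs $\Omega(d^{p/2}/\varepsilon^2)$ rows is posed as an open problem in [WY].

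### New results

**Theorem 1.** Let $p\in(0,\infty)\setminus\{2\}$. Given upper bounds $n$ and $\kappa$, there is an online algorithm that, on every adaptive stream, with probability at least $1-\delta$ satisfies (1) and has size at most

$$C\,\frac{d^{p^*}}{\varepsilon^2}\,L\,\log\frac{dL}{\delta}.$$

It uses $O(d^2)$ arithmetic operations per row and stores $O(d^2)$ numbers besides the sample.

**Theorem 2.** For $p=1$, there is a deterministic online algorithm that always satisfies (1) and has size at most

$$d+10\,d\,\varepsilon^{-2}\ln(2\sqrt n\,\kappa).$$

It needs no knowledge of $n$ or $\kappa$.

**Theorem 3.** Let $p>0$, $\varepsilon\le c$, $d\ge\varepsilon^{-2}$ and $\kappa\ge d^C$. There is a fixed stream of at most $d^C\log\kappa$ rows on which all weights satisfying (1) have size at least

$$c\,d^{p^*}\varepsilon^{-2}\log\kappa.$$

For $p>2$, there is also a matrix that needs $c\,d^{p/2}/\varepsilon^2$ rows when (1) is required only for $t=n$.

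The new part of Theorem 3 is $p>2$. The case $p\le2$ follows from a known bound for cuts.

The table gives sizes divided by $d^{p^*}/\varepsilon^2$, for constant $\delta$.

| Range | [WY], oblivious | This paper, adaptive | Lower bound |
|---|---|---|---|
| $p>2$ | $\log^{p/2+1}(n\kappa)\log^2d\,\log n$ | $L\log(dL)$ | $\log\kappa$ |
| $1<p<2$ | $L\log^2d\,\log n$ | $L\log(dL)$ | $\log\kappa$ |
| $p=1$ | $L\log n$ | $L$ | $\log\kappa$ |
| $0<p<1$ | $L\log^3d$ | $L\log(dL)$ | $\log\kappa$ |

One logarithmic factor separates Theorems 1 and 3. For $p<1$, our size improves on the oblivious bound stated in [WY] when $\log L=o(\log^3d)$. Theorem 2 computes volumes of convex bodies, and we do not claim that it runs in polynomial time.

## 2. A sampling inequality for adaptive streams

Call a finite sequence of pairs $(u_i,w_i)$, with $u_i\in\mathbb R^d\setminus\{0\}$ and $w_i\in(0,1]$, *admissible* if

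$$u_iu_i^\top\preceq M_i:=\sum_{j\le i}w_ju_ju_j^\top\qquad\text{for all }i.$$

Given $x$ and $t$, write

$$y_i=\langle u_i,x\rangle,\qquad Y=\max_{i\le t}|y_i|,\qquad S=\sum_{i\le t}w_i\log(1+y_i^2).$$

Admissibility gives

$$Y^2\le x^\top M_tx=\sum_{i\le t}w_iy_i^2. \tag{2}$$

Fix $W\ge2$ and $K\ge1$. An adversary produces an admissible sequence of bounded length with $\sum_iw_i\le W$, choosing each pair after seeing the earlier coins. We set $s_i=1/q_i$ with probability $q_i=\min(1,Kw_i)$, and $s_i=0$ otherwise. Let $I_t=\{i\le t:q_i<1\}$. By conditioning on the adversary's private randomness, we may assume it is deterministic.

**Proposition 4.** Let $D\ge1$, $\Lambda=32\log(WD/\delta)$ and $K\ge D\Lambda/\varepsilon^2$. With probability at least $1-\delta$, for all $t$ and $x$,

$$\Big|\sum_{i\le t}(s_i-1)w_i|y_i|^p\Big|\le C\varepsilon\Big(\sum_{i\in I_t}w_i|y_i|^p+\frac{\Gamma}{D}\Big),$$

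where $\Gamma=\sum_{i\le t}w_i|y_i|^p$ if $p<2$, and $\Gamma=(x^\top M_tx)^{p/2}$ if $p>2$.

A fixed net of test vectors is unavailable, because the final norm depends on the coins. We instead construct a random online predictor of the values $y_i$, and tilt its distribution toward $x$ after the stream is known. This change of measure is the PAC-Bayes method; see [Cat, Zhi].

### 2.1 A random dictionary

The predictor is built from a random subset of the rows, used only in the analysis. The next lemma is a one-sided variant of the online barrier argument in [CMP].

**Lemma 5.** There is a randomized online rule selecting a set $R$ of indices such that, for every fixed admissible sequence and every $i$:

1. always $u_i=\sum_{j\in R,\,j\le i}c_{ij}u_j$, with coefficients determined at time $i$ and $\sum_jc_{ij}^2\le5$;
2. $\Pr(i\in R)\le7w_i$.

*Proof.* Start with $X_0=0$. At step $i$, put $b=\sqrt{w_i}\,u_i$ and

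$$\tau_i=\inf\{\tau>0:bb^\top\preceq\tau X_{i-1}\}\in(0,\infty],\qquad \pi_i=\min(1,w_i+5\tau_i).$$

Include $i$ in $R$ with probability $\pi_i$, and set

$$X_i=X_{i-1}+z\,bb^\top,\qquad z=5\cdot\mathbf 1_{i\in R}/\pi_i-1.$$

If $\pi_i<1$ then $\tau_i<1/5$, and if $\pi_i=1$ then $z=4$. Hence $X_i\succeq0$ always.

Let $G_i=\sum_{j\in R,\,j\le i}u_ju_j^\top$. Since $w_j\le\pi_j$, we have $X_i\preceq5G_i-M_i$. Thus $u_iu_i^\top\preceq5G_i$, and $c_{ij}=u_i^\top G_i^+u_j$ proves part 1.

For part 2, fix $\Sigma\succ0$ and let $\rho=b^\top(X_{i-1}+\Sigma)^{-1}b\le\tau_i$. We claim that, given the past,

$$\mathbb E\frac{z}{1+z\rho}\ge\frac1{1+\rho}.$$

This is clear if $\pi_i=1$. Otherwise $\rho\le\pi_i/5$, and the left side equals

$$\frac{5-\pi_i}{1+(5/\pi_i-1)\rho}-\frac{1-\pi_i}{1-\rho}\ge\frac42-1=1.$$

By the Sherman–Morrison formula, the claim gives

$$\mathbb E[(X_i+\Sigma)^{-1}\mid X_{i-1}]\preceq(X_{i-1}+bb^\top+\Sigma)^{-1}.$$

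Induction yields $\mathbb E(X_i+\Sigma)^{-1}\preceq(M_i+\Sigma)^{-1}$ for every fixed $\Sigma\succ0$. Apply this at time $i-1$ with $\Sigma=bb^\top+\lambda I$, evaluate at $b$, and let $\lambda\downarrow0$. We obtain

$$\mathbb E\frac{\tau_i}{1+\tau_i}\le b^\top M_i^+b\le w_i.$$

Since $\min(1,5\tau)\le6\tau/(1+\tau)$, it follows that $\mathbb E\pi_i\le7w_i$. ∎

### 2.2 Smoothed test functions

Let $H_vf(y)=\mathbb Ef(y+\sqrt v\,g)$, where $g$ is a standard Gaussian.

**Lemma 6.** Let $0<v\le1/\Lambda$ and $\delta'\in(0,1)$, and let $\eta:\mathbb R\to\mathbb R$ be bounded and continuous. With probability at least $1-\delta'$, for all $t$ and $x$,

$$\Big|\sum_{i\le t}(s_i-1)w_iH_v\eta(y_i)\Big|\le\varepsilon\sum_{i\in I_t}w_iH_v|\eta|(y_i)+\frac{C\|\eta\|_\infty}{\varepsilon K}\Big(\frac Sv+\log\frac2{\delta'}\Big).$$

*Proof.* Normalize $\|\eta\|_\infty=1$.

**The prior.** Let $\nu$ be the mixture of the standard Gaussian and standard Cauchy laws with weights $1-1/W$ and $1/W$. Let $P$ be the law of a seed $\omega$, independent of the sampling coins, with three independent parts:

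- uniform variables driving the rule of Lemma 5;
- independent variables $\xi_j\sim\nu$;
- independent standard Gaussians $g_i$.

Define

$$\hat y_i=\sqrt{v/5}\,\Big(\sum_jc_{ij}\xi_j+\big(5-\textstyle\sum_jc_{ij}^2\big)^{1/2}g_i\Big).$$

For fixed $\omega$, this number is determined before the $i$th sampling coin is flipped.

**A supermartingale.** Fix a sign and put $Z_i=\pm\varepsilon K(s_i-1)w_i\eta(\hat y_i)$. If $q_i=1$, then $Z_i=0$. Otherwise $Z_i=\pm\varepsilon(\mathbf 1_{s_i>0}-q_i)\eta(\hat y_i)$.

Using $e^z\le1+z+z^2$ for $|z|\le1$, we see that $e^{\Phi_t(\omega)}$ is a supermartingale for each $\omega$, where

$$\Phi_t(\omega)=\sum_{i\in I_t}\big(Z_i-\varepsilon^2Kw_i|\eta(\hat y_i)|\big).$$

So is $\mathbb E_Pe^{\Phi_t}$. By Ville's maximal inequality, with probability at least $1-\delta'$ it stays at most $2/\delta'$ for all $t$ and both signs.

On this event, the variational inequality $\mathbb E_Q\Phi\le\mathrm{KL}(Q\|P)+\log\mathbb E_Pe^\Phi$ gives

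$$\mathbb E_Q\Phi_t\le\mathrm{KL}(Q\|P)+\log(2/\delta') \tag{3}$$

for every law $Q$, including laws chosen after the whole stream is known.

**The posterior.** Fix the realized stream, $t$ and $x$. Define $Q$ from $P$ by one change: given the dictionary, draw

$$\xi_j\sim N\big(y_j\sqrt{5/v},\,1\big)\qquad\text{for }j\in R,\ j\le t.$$

By Lemma 5(1), under $Q$ each $\hat y_i$ with $i\le t$ has law exactly $N(y_i,v)$.

Let $k(z)=\mathrm{KL}(N(z,1)\|\nu)$. Bounding $\nu$ from below by either of its components gives

$$k(z)\le\min\Big\{\frac2W+\frac{z^2}2,\ \log(\pi W)+\log(2+z^2)\Big\}.$$

Take $z=y\sqrt{5/v}$, using the first bound if $|y|\le1$ and the second otherwise. Since $\log(\pi W)\le\Lambda\le1/v$,

$$k\big(y\sqrt{5/v}\big)\le\frac2W+\frac Cv\log(1+y^2).$$

The stream is now fixed, and the dictionary seed has its original law under $Q$. Therefore Lemma 5(2) applies:

$$\mathrm{KL}(Q\|P)=\sum_{j\le t}\Pr(j\in R)\,k\big(y_j\sqrt{5/v}\big)\le14+CS/v.$$

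Substitute this into (3) and divide by $\varepsilon K$. ∎

### 2.3 Proof of Proposition 4

Using a smooth dyadic partition of unity, fix a smooth even function $\chi\ge0$, supported in $1\le|y|\le4$, with

$$|y|^p=\sum_{h\in2^{\mathbb Z}}h^p\chi(y/h). \tag{4}$$

**Step 1: expand $\chi$ into smoothed functions.** Let $v_m=2^{-m}/\Lambda$ and $T_v=2H_v-H_v^2$. Writing $H=H_{v_m}$, we have $H_{v_{m-1}}=H^2$, so

$$T_{v_m}-T_{v_{m-1}}=2H-3H^2+H^4=H(2+H)(1-H)^2.$$

Since $T_v\chi\to\chi$ uniformly as $v\to0$, we get $\chi=\sum_{m\ge0}H_{v_m}\eta_m$, where

$$\eta_0=(2-H_{v_0})\chi,\qquad \eta_m=(2+H_{v_m})(1-H_{v_m})^2\chi\quad(m\ge1).$$

Applying $\|(1-H_v)f\|_\infty\le\frac v2\|f''\|_\infty$ twice gives $\|\eta_m\|_\infty\le C4^{-m}$.

Also $H|\eta_m|\le(2H+3H^2+H^4)\chi$ pointwise. For $|y|<1/2$, a Gaussian tail bound therefore gives

$$H_{v_m}|\eta_m|(y)\le Ce^{-1/(32v_m)}=C\big(\delta/(WD)\big)^{2^m}.$$

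Combining the two estimates,

$$\sum_{m\ge0}H_{v_m}|\eta_m|(y)\le C\,\mathbf 1_{|y|\ge1/2}+\frac C{WD}.$$

**Step 2: bound the error for $\chi$.** Apply Lemma 6 to each $(\eta_m,v_m)$ with $\delta'=2^{-m-1}\delta$. The last terms in that lemma sum to at most

$$\frac C{\varepsilon K}\sum_{m\ge0}4^{-m}\Big(2^m\Lambda S+\log\frac{2^{m+2}}\delta\Big)\le\frac{C\varepsilon(S+1)}D.$$

Hence, with probability at least $1-\delta$, for all $t$ and $x$,

$$\Big|\sum_{i\le t}(s_i-1)w_i\chi(y_i)\Big|\le C\varepsilon\Big(\sum_{i\in I_t}w_i\mathbf 1_{|y_i|\ge1/2}+\frac{S+1}D\Big). \tag{5}$$

We may replace $S+1$ by $S$ here. If $Y<1$, the left side vanishes. If $Y\ge1$, then (2) gives

$$S\ge\log2\sum_{i\le t}w_i\min(1,y_i^2)\ge\log2\sum_{i\le t}w_iy_i^2/Y^2\ge\log2.$$

**Step 3: sum over scales.** Apply (5) to $x/h$, multiply by $h^p$, and sum over dyadic $h\le Y$. Larger $h$ contribute nothing to (4).

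For the first term, use $\sum_hh^p\mathbf 1_{|y|\ge h/2}\le C|y|^p$.

For the second term with $p<2$, use $\sum_hh^p\log(1+y^2/h^2)\le C|y|^p$. With $p>2$, use (2):

$$\sum_{h\le Y}h^p\sum_{i\le t}w_i\log(1+y_i^2/h^2)\le CY^{p-2}x^\top M_tx\le C(x^\top M_tx)^{p/2}.\qquad∎$$

## 3. Proof of Theorem 1

### The algorithm

Let $D=d^{p^*-1}$ and $K=CD\varepsilon^{-2}\log(dL/\delta)$, with $C$ large. Start with $M=0$ and discard zero rows. For each other row $a_i$:

1. Let $\ell_i=a_i^\top M^+a_i$ if $a_i\in\operatorname{range}M$, and $\ell_i=\infty$ otherwise.
2. Put $w_i=\min(1,\ell_i^{p/2})$ and $u_i=w_i^{-1/p}a_i$. Update $M\leftarrow M+w_iu_iu_i^\top$.
3. Set $s_i=1/q_i$ with probability $q_i=\min(1,Kw_i)$, and $s_i=0$ otherwise.
4. If $p>2$ and the weights $w_j$ of the current epoch sum to at least $2d$, replace $M$ by $M/2$ and start a new epoch.

Steps 1–3 are the online Lewis weight sampler of [WY]. Step 4 is new. It lets us apply Hölder's inequality with total weight $O(d)$ instead of $O(dL)$. Rank-one updates of $M^+$ and of the projector onto its range cost $O(d^2)$ operations.

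Note that $w_i|\langle u_i,x\rangle|^p=|\langle a_i,x\rangle|^p$. Also $u_iu_i^\top\preceq M$ after Step 2. This is immediate if $w_i=1$, and otherwise $u_i^\top M^+u_i=1$ before the update.

### Total weight

Let $\sigma=1/\max_t\|A_t^+\|$, and let $V_t$ be the row space of $A_t$. If $a_i\notin V_{i-1}$, testing $A_i$ on a unit vector in $V_i\cap V_{i-1}^\perp$ gives

$$\operatorname{dist}(a_i,V_{i-1})\ge\sigma. \tag{6}$$

**Lemma 7.** On every stream, $T:=\sum_iw_i\le CdL$.

*Proof.* Track the product of the nonzero eigenvalues of $M$. It changes in three ways:

- A row that raises the rank multiplies it by $\operatorname{dist}(a_i,V_{i-1})^2\ge\sigma^2$.
- Any other row multiplies it by $1+w_i^{1-2/p}\ell_i\ge1+w_i\ge2^{w_i}$.
- Each of the at most $T/(2d)$ halvings divides it by at most $2^d$.

If $r\le d$ is the final rank, the final product is therefore at least $\sigma^{2r}2^{T/2-r}$.

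For $p>2$, we have $w_i^{1-2/p}\le1$, so $\|M\|\le\|A\|^2$. For $p<2$, (2) gives

$$x^\top Mx\le Y^{2-p}\|Ax\|_p^p\le(x^\top Mx)^{1-p/2}\|Ax\|_p^p,$$

so $\|M\|\le n^{2/p}\|A\|^2$. The product is at most $\|M\|^r$, and $\|A\|/\sigma\le\kappa$. The lemma follows. ∎

Let $m_t$ count the rows kept by time $t$. Then $2^{m_t}\exp(-\sum_{i\le t}q_i)$ is a supermartingale, and $\sum_iq_i\le CKdL$ always. So with probability at least $1-\delta/2$, the size is at most $CKdL+\log_2(2/\delta)$, as claimed.

### Accuracy

For $p<2$, the whole sequence $(u_i,w_i)$ is admissible. Proposition 4, with $W=CdL$, $D=1$ and failure probability $\delta/2$, bounds the error by $C\varepsilon\|A_tx\|_p^p$.

Now let $p>2$. By Lemma 7 there are at most $E=CL$ epochs. Condition on the history at the start of an epoch, and write the current $M$ as a sum of at most $d$ matrices $uu^\top$. Prepend the corresponding pairs $(u,1)$ to the epoch. The resulting sequence is admissible and has total weight at most $4d$. The prepended pairs have $q=1$, so they create no error and do not belong to $I_t$.

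Apply Proposition 4 to each epoch, with $W=4d$ and failure probability $\delta/(2E)$. Suppose that all these applications succeed, and fix $t$ and $x$.

Truncate the stream at time $t$. Let $F_e$ be the sum of $|\langle a_i,x\rangle|^p$ over epoch $e$. Let $\mu_e$ be $x^\top Mx$ at the end of that epoch, before halving, and put $\mu_0=0$. The total error is at most

$$C\varepsilon\sum_e\big(F_e+\mu_e^{p/2}/D\big). \tag{7}$$

The actual rows of an epoch have total weight at most $3d$. Hölder's inequality gives

$$\mu_e\le\tfrac12\mu_{e-1}+(3d)^{1-2/p}F_e^{2/p}.$$

By convexity of $z\mapsto z^{p/2}$,

$$\mu_e^{p/2}\le\tfrac12\mu_{e-1}^{p/2}+\tfrac12\,2^{p/2}(3d)^{p/2-1}F_e.$$

Summing over $e$ yields $\sum_e\mu_e^{p/2}\le CD\sum_eF_e$. Hence (7) is at most $C\varepsilon\|A_tx\|_p^p$, regardless of the number of epochs.

In both cases, rescaling $\varepsilon$ by a constant proves Theorem 1. ∎

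**Remark (derandomization).** For $p>2$, there is a deterministic online algorithm of size $Cd^{p/2}\varepsilon^{-2}\log(2d)\log(2\kappa)$, with no bound on its running time. The argument is that of [BBK+].

Take $K=CD\varepsilon^{-2}\log(2d)$, and view one epoch as a perfect-information game of at most $n$ rounds. The algorithm wins if the inequality of Proposition 4 holds and it keeps at most $CKd$ rows. Random play beats every adversary strategy with positive probability, so the adversary has no winning strategy. By backward induction, the algorithm has one. Use it in every epoch.

## 4. Proof of Theorem 2

We use two barriers, as in [BSS], with convex bodies in place of matrices. Volumes of Minkowski sums and differences were used for offline $\ell_1$ sparsification by Reis and Rothvoss [RR].

Let $\mathcal K$ be an origin-symmetric convex body in an $r$-dimensional subspace $V$. Its support function $h_{\mathcal K}(x)=\max_{y\in\mathcal K}\langle y,x\rangle$ is nonnegative. For $a\in V\setminus\{0\}$, define

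$$\mathcal K[\lambda]=\begin{cases}\mathcal K+[-\lambda a,\lambda a],&\lambda\ge0,\\(\mathcal K+\lambda a)\cap(\mathcal K-\lambda a),&\lambda<0,\end{cases}\qquad \tau(\mathcal K)=\frac{2\|a\|_2\operatorname{vol}_{r-1}(P_{a^\perp}\mathcal K)}{\operatorname{vol}_r\mathcal K}.$$

Here $P_{a^\perp}$ is orthogonal projection, and $\operatorname{vol}_0\{0\}=1$.

Every chord of $\mathcal K$ parallel to $a$, of length $l$, becomes a chord of length $\max(0,l+2\lambda\|a\|_2)$. By Fubini's theorem,

$$\operatorname{vol}_r\mathcal K[\lambda]\ge(1+\lambda\tau(\mathcal K))\operatorname{vol}_r\mathcal K. \tag{8}$$

If $\mathcal K[\lambda]$ is nonempty, then also

$$h_{\mathcal K[\lambda]}(x)\le h_{\mathcal K}(x)+\lambda|\langle a,x\rangle|. \tag{9}$$

For $\lambda\ge0$ this is an equality. For $\lambda<0$ it follows from $\mathcal K[\lambda]+[\lambda a,-\lambda a]\subseteq\mathcal K$.

**The invariant.** We maintain symmetric bodies $\mathcal K^+,\mathcal K^-$ of full dimension in $V_t$, starting from $\{0\}$. Zero rows are discarded. After giving row $a$ the weight $s=1+z$, we update

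$$\mathcal K^\pm\leftarrow\mathcal K^\pm[\varepsilon\mp z].$$

As long as both bodies are nonempty, (9) gives

$$0\le h_{\mathcal K^\pm}(x)\le\varepsilon\|A_tx\|_1\mp\sum_{i\le t}(s_i-1)|\langle a_i,x\rangle|, \tag{10}$$

which implies (1).

**Choosing the weight.** If $a$ raises the rank, take $s=1$ and add $[-\varepsilon a,\varepsilon a]$ to both bodies. Inequality (9) still holds. By (6), each volume, now measured in one more dimension, is multiplied by at least $2\varepsilon\sigma$.

Otherwise put $\tau^\pm=\tau(\mathcal K^\pm)$, $\tau=\tau^++\tau^-$ and $\Delta=\tau^--\tau^+$. The product of the two factors from (8) is

$$\Pi(z)=\big(1+(\varepsilon-z)\tau^+\big)\big(1+(\varepsilon+z)\tau^-\big)\ge1+\varepsilon\tau+z\Delta-z^2\tau^2/4.$$

Choose $z$ as follows.

- If $\tau\ge\varepsilon$, take $z=0$. Then $\Pi\ge1+\varepsilon^2$.
- If $\tau<\varepsilon$ and $\Delta\le\varepsilon\tau/2$, take $z=-1$, discarding the row. Then $\Pi\ge1+\varepsilon\tau/2-\tau^2/4\ge1$.
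- If $\tau<\varepsilon$ and $\Delta>\varepsilon\tau/2$, take $z=\varepsilon/\tau$. Then $\Pi\ge1+\varepsilon^2/4$.

In each case $\Pi>0$ and one factor is at least $1$, so both factors are positive. Both bodies therefore keep full dimension.

**Counting rows.** Suppose that $m$ rows are kept and the final rank is $r$. The final product of the volumes is at least

$$(2\varepsilon\sigma)^{2r}(1+\varepsilon^2/4)^{m-r}.$$

Adding the two inequalities (10) shows that each body lies in the ball of radius $2\varepsilon\sqrt n\|A\|$. So the product is at most $(4\varepsilon\sqrt n\|A\|)^{2r}$. It follows that

$$(m-r)\ln(1+\varepsilon^2/4)\le2r\ln(2\sqrt n\,\kappa).$$

Since $\ln(1+\varepsilon^2/4)\ge\varepsilon^2/5$, the theorem follows. ∎

## 5. Proof of Theorem 3

Call $s\ge0$ an *$\varepsilon$-sparsifier* of a matrix if (1) holds for the full matrix. We first prove the offline bound for $p>2$. As in [LWW], we encode many bits in a matrix. Rounding the weights to integers lets us count sparsifiers without a logarithmic loss.

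### 5.1 Nearly orthogonal clusters

Let $d'=\lfloor d/2\rfloor$ and $N=\lceil d'^{\,p/2}\rceil$. By the hypotheses, we may assume that $d'$ is large in terms of $p$.

**Lemma 8.** For $1\le k\le d'/16$, there are vectors $g_{\alpha j},\theta_{\alpha\zeta}\in\mathbb R^{d'}$, indexed by $\alpha\le N$, $j\le k$ and $\zeta\in\{\pm1\}^k$, such that $\langle g_{\alpha j},\theta_{\alpha\zeta}\rangle=\zeta_j/\sqrt k$ and, for $r\in\{p,2p\}$,

$$\Big(\sum_{\beta\ne\alpha,\ j}|\langle g_{\beta j},\theta_{\alpha\zeta}\rangle|^r\Big)^{1/r}\le C\,\frac{(Nk)^{1/r}+\sqrt{k+\log N}}{\sqrt{d'}}.$$

*Proof.* Draw the $g_{\alpha j}$ independently as centered Gaussian vectors with covariance $I/d'$. Let $G_\alpha$ have rows $g_{\alpha1},\dots,g_{\alpha k}$. By the standard Gaussian singular value bound, its least singular value is at least $1/2$, except with probability $e^{-d'/32}$. In that case $\theta_{\alpha\zeta}=G_\alpha^+\zeta/\sqrt k$ has norm at most $2$.

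Given such a $G_\alpha$, the inner products with $\beta\ne\alpha$ are independent centered Gaussians of variance at most $4/d'$. Their $\ell_r$ norm has mean at most $C(Nk)^{1/r}/\sqrt{d'}$. It is a $2/\sqrt{d'}$-Lipschitz function of standard Gaussians. Gaussian concentration and a union bound over $\alpha,\zeta,r$ finish the proof. ∎

Apply the lemma also with $k=1$, obtaining vectors $f_\alpha,z_\alpha$ with $\langle f_\alpha,z_\alpha\rangle=1$. For fixed $\alpha,\zeta$, abbreviate

$$P_\beta=\langle f_\beta,z_\alpha\rangle,\qquad Q_{\beta j}=\langle g_{\beta j},\theta_{\alpha\zeta}\rangle.$$

Since $N\le2d'^{\,p/2}$ and $p>2$, the two applications give

$$\sum_{\beta\ne\alpha,\ j}(|P_\beta|+|Q_{\beta j}|)^p\le Ck,\qquad \sum_{\beta\ne\alpha,\ j}(|P_\beta|+|Q_{\beta j}|)^{2p}\le Ck/d. \tag{11}$$

### 5.2 The offline bound

Put $m=Nk$. For $b\in\{\pm1\}^m$, let $B_b$ have rows $(f_\beta,\,b_{\beta j}g_{\beta j})$, with a zero column added if $d$ is odd. By (11),

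$$\|B_bx\|_p^p\le Ck\qquad\text{for }x=(z_\alpha,\pm\theta_{\alpha\zeta})\text{ and }x=(z_\alpha,0). \tag{12}$$

For $\xi\in\mathbb R^m$, with blocks $\xi_\alpha\in\mathbb R^k$, define

$$F_{\alpha\zeta}(\xi)=\sum_{\beta,j}\xi_{\beta j}\big(|P_\beta+Q_{\beta j}|^p-|P_\beta-Q_{\beta j}|^p\big)=\gamma\langle\zeta,\xi_\alpha\rangle+\langle e_{\alpha\zeta},\xi\rangle.$$

Here $\gamma=(1+k^{-1/2})^p-(1-k^{-1/2})^p\ge k^{-1/2}$. The vector $e_{\alpha\zeta}$ collects the terms with $\beta\ne\alpha$, and $\|e_{\alpha\zeta}\|_2^2\le Ck/d$ by (11).

Define the seminorms

$$\Psi(\xi)=\frac1\gamma\sum_\alpha\max_\zeta|F_{\alpha\zeta}(\xi)|,\qquad \mathcal E(\xi)=\frac1\gamma\sum_\alpha\max_\zeta|\langle e_{\alpha\zeta},\xi\rangle|.$$

They have three properties.

**(a)** $\big|\Psi(\xi)-\|\xi\|_1\big|\le\mathcal E(\xi)$, because $\max_\zeta|\langle\zeta,\xi_\alpha\rangle|=\|\xi_\alpha\|_1$.

**(b)** If $\xi$ has independent centered entries in $[-1,1]$, then $\mathbb E\,\mathcal E(\xi)\le Cm\sqrt{k/d}$. This is the usual bound for the maximum of $2^k$ subgaussian variables.

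**(c)** If $s$ is an $\varepsilon$-sparsifier of $B_b$, and $\circ$ denotes the entrywise product, then

$$\Psi(s\circ b-b)\le C\varepsilon\sqrt k\,m,\qquad \|s\|_1\le Cm.$$

Indeed, $F_{\alpha\zeta}(s\circ b-b)$ is the difference of the sparsification errors at $(z_\alpha,\pm\theta_{\alpha\zeta})$. Its absolute value is at most $C\varepsilon k$ by (12). Testing at $(z_\alpha,0)$ gives $\sum_js_{\alpha j}\le Ck$.

Fix a small $\eta>0$, to be chosen in terms of $p$. Take $k=\lfloor c_0/\varepsilon^2\rfloor$, with $c_0=c_0(p,\eta)$ so small that $k\le d'/16$ and the bounds on $\mathcal E$ in (b) and on $\Psi$ in (c) are at most $\eta m$. This is possible because $d\ge\varepsilon^{-2}$. Also $k\ge1$ because $\varepsilon\le c$.

Suppose that every $B_b$ has an $\varepsilon$-sparsifier $s$ of size at most $\eta m$. Round each entry of $s\circ b$ to an adjacent integer, independently and without bias. The rounding error always has $\ell_1$ norm at most $\eta m$. By (b), for some outcome its $\mathcal E$-seminorm is also at most $\eta m$. Call that outcome $y(b)$. By (a) and (c),

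$$\Psi(y(b)-b)\le3\eta m.$$

The integer vector $y(b)$ has at most $\eta m$ nonzero entries and $\ell_1$ norm at most $Cm$, where $C$ does not depend on $\eta$. Counting supports, signs and magnitudes shows that there are at most $\exp(C\eta\log(1/\eta)\,m)$ such vectors.

By (b) and Markov's inequality, at least half of all sign vectors satisfy $\mathcal E(b)\le2\eta m$. If two of these have $y(b)=y(b')$, then

$$\|b-b'\|_1\le\Psi(b-b')+\mathcal E(b)+\mathcal E(b')\le10\eta m.$$

So each value of $y$ serves at most $\exp(C\eta\log(1/\eta)\,m)$ of them. Altogether,

$$2^{m-1}\le\exp\big(C\eta\log(1/\eta)\,m\big),$$

which is false for small $\eta$. Hence some $B_b$ needs more than $\eta m\ge c\,d^{p/2}/\varepsilon^2$ rows.

### 5.3 From one matrix to a stream

For $p\le2$ we use the following result of [ACK+]. For $\varepsilon\in(d^{-1/2},1)$, some $d$-vertex graph requires $\Omega(d/\varepsilon^2)$ edges in every $(1+\varepsilon)$-approximate cut sparsifier. Take its incidence matrix, scaling each row by the $p$th root of the edge weight. Testing $x\in\{0,1\}^d$ shows that every sparsifier of this matrix is a cut sparsifier.

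Thus, for every $p$, there is a matrix $B$ with at most $d^C$ rows whose $3\varepsilon$-sparsifiers all have size at least $c\,d^{p^*}/\varepsilon^2$.

Choose a maximum-volume basis among the rows of $B$, put it first, and change coordinates so that it becomes $e_1,\dots,e_r$. By Cramer's rule, all entries of $B$ now have absolute value at most $1$. Every prefix has nonzero singular values at least $1$.

Following the scaling idea of [CMP], stream the blocks

$$B,\quad 2^{1/p}B,\quad\dots,\quad 2^{(J-1)/p}B.$$

The online condition number is at most $2^{J/p}d^{C}$. When $\kappa$ is at least a sufficiently large power of $d$, we may therefore take $J=\Theta(\log\kappa)$.

Subtract the guarantees (1) at the two ends of a block. This shows that the weights on that block form a $3\varepsilon$-sparsifier of $B$. Summing over the $J$ blocks proves the theorem. ∎
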